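\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Uniform Bounds for Near-Maximizers]{Optimal Uniform Bounds for Near-Maximizers of Gaussian Processes}
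\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=f+\sigma G$, where $G$ is a continuous centered Gaussian process on a compact metric space, with expected supremum $W$, and $f$ is a continuous drift. Let $R_\eps$ be the largest canonical distance from a maximizer of $X$ to a point where $X$ is within $\eps$ of its maximum. Ota proved that $\E R_\eps^2\le4\eps W/\sigma$ for each fixed $\eps$, with companion bounds for the diameter of the near-maximizers and for the increments of an independent copy of $G$. We prove versions of all three bounds that hold for all $\eps$ at once. The variable $\sup_{\eps>0}R_\eps^2/\eps$ is stochastically dominated by $\sqrt{2\pi}\,W/(\sigma\abs\xi)$, with $\xi$ standard normal, and a two-point index set attains this law. Our tail bounds for the diameter and the increments are also optimal at every level, and for fixed $\eps$ we determine the largest possible value of $\Pbb\{R_\eps\ge r\}$ for every $r$. In mean, $\E\sup_{\eps_0\le\eps\le\eps_1}R_\eps^2/\eps\le(4+2\log(\eps_1/\eps_0))W/\sigma$, with the best constant for every window; Ota's inequality is the case $\eps_0=\eps_1$. The proofs use a sharp lower bound for the common mass of translated Gaussian densities, and a rotation that reduces the problem to a convex function of one variable.
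\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A Gaussian process with a deterministic drift typically attains its maximum at a single point~\cite{KP90}. One may then ask how far from that point the process can come within a tolerance $\eps$ of the maximum. Ota~\cite{Ota26} answered this question in mean square, for one tolerance chosen before the process is observed. We treat all tolerances simultaneously. This amounts to showing that the process falls off quadratically from its maximizer in the canonical pseudometric, and we find the worst possible law of the rate at which it does so.

\subsection{Main result}
\label{sec:main}
Throughout, $(T,\rho)$ is a nonempty compact metric space, $G$ is a centered Gaussian random element of $C(T)$, and $\widetilde G$ is an independent copy of $G$. We fix $f\in C(T)$ and $\sigma>0$, and write
\begin{gather*}
 X=f+\sigma G,\qquad A_\eps=\{t\in T:X(t)\ge\max_TX-\eps\},\\
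 d(s,t)^2=\E(G(s)-G(t))^2,\qquad W=\E\sup_TG<\infty,\qquad L=\sqrt{2\pi}\,W.
\end{gather*}
The letter $\xi$ denotes a standard normal variable. The process $t\mapsto\xi t$ on a segment of length $L$ has the same expected supremum as $G$. We measure the size of $A_\eps$ by
\begin{align*}
 R_\eps&=\max_{t\in A_\eps,\ p\in A_0}d(t,p),&
 D_\eps&=\max_{s,t\in A_\eps}d(s,t),\\
 \Gamma_\eps&=\max_{t\in A_\eps,\ p\in A_0}\bigl(\widetilde G(t)-\widetilde G(p)\bigr),&
 \overline\Gamma_\eps&=\max_{t\in A_\eps,\ p\in A_0}\bigl|\widetilde G(t)-\widetilde G(p)\bigr|.
\end{align*}

\begin{theorem}\label{thm:main}
For every $\lambda>0$,
\begin{align}
 \Pbb\Bigl\{\sup_{\eps>0}\frac{R_\eps^2}{\eps}>\lambda\Bigr\}
 &\le\Pbb\Bigl\{\abs\xi\le\frac{L}{\sigma\lambda}\Bigr\}\le\frac{2W}{\sigma\lambda},\label{eq:tailR}\\
 \Pbb\Bigl\{\sup_{\eps>0}\frac{D_\eps^2}{\eps}>\lambda\Bigr\}
 &\le\Pbb\Bigl\{\abs\xi\le\frac{4L}{\sigma\lambda}\Bigr\}\le\frac{8W}{\sigma\lambda},\label{eq:tailD}\\
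 \Pbb\Bigl\{\sup_{\eps>0}\frac{\overline\Gamma_\eps^{\,2}}{\eps}>\lambda\Bigr\}
 &\le\min\Bigl\{1,\frac{2W}{\sigma\lambda}\Bigr\}.\label{eq:tailG}
\end{align}
Moreover, for $0<\eps_0\le\eps_1<\infty$ and $\ell=2+\log(\eps_1/\eps_0)$,
\begin{equation}
 \E\sup_{\eps_0\le\eps\le\eps_1}\frac{\Gamma_\eps^2}{\eps}\le\frac{\ell W}{\sigma},\qquad
 \E\sup_{\eps_0\le\eps\le\eps_1}\frac{R_\eps^2}{\eps}\le\frac{2\ell W}{\sigma},\qquad
 \E\sup_{\eps_0\le\eps\le\eps_1}\frac{D_\eps^2}{\eps}\le\frac{4\ell W}{\sigma}.
 \label{eq:window}
\end{equation}
\end{theorem}

For every value of $W$, $\sigma$, and $\lambda$, the first bound in each of \eqref{eq:tailR}--\eqref{eq:tailG} is the exact supremum of the left-hand side. The constants $\ell$ and $2\ell$ in \eqref{eq:window} are optimal for every window (Proposition~\ref{prop:optimal}). In addition, the constant $2$ in \eqref{eq:tailR} is optimal for each individual process with $W>0$, if the drift may vary (Proposition~\ref{prop:drift}).

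The variable $K=\sup_{\eps>0}R_\eps^2/\eps$ is the smallest number for which
\begin{equation}
 d(t,p)^2\le K\,\bigl(X(p)-X(t)\bigr)\qquad\text{for all }t\in T,\ p\in A_0.
 \label{eq:growth}
\end{equation}
By \eqref{eq:tailR}, it is stochastically dominated by $L/(\sigma\abs\xi)$. In particular $K$ is almost surely finite, and $A_0$ has $d$-diameter zero. Since \eqref{eq:growth} holds pathwise, it gives $R_{\widehat\eps}^2\le K\widehat\eps$ for any random tolerance $\widehat\eps$, including one computed from $G$. Similarly, let $\widehat p$ maximize $X+\Delta$, where the error $\Delta$ may depend on $G$ in any way. Then $d(\widehat p,p)^2\le2K\norm\Delta_\infty$, and $d(\widehat p,p)\le Kc$ if $\Delta$ is $c$-Lipschitz for $d$.

\begin{example}\label{ex:brownian}
For standard Brownian motion on $[0,1]$ we have $d(s,t)^2=\abs{s-t}$ and $L=2$. Thus, for any continuous drift and any $\delta>0$, the path lies below a cone,
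\[
 X(t)\le X(p)-\delta\abs{t-p}\qquad\text{for all }t\in[0,1],
\]
with probability at least $\Pbb\{\abs\xi>2\delta/\sigma\}$. Example~\ref{ex:exact} computes the exact infimum of this probability over all drifts.
\end{example}

\subsection{Comparison with previous bounds}
\label{sec:comparison}

The main theorem of~\cite{Ota26} states that, for each fixed $\eps$,
\begin{equation}
 \E\Gamma_\eps^2\le2\eps W/\sigma,\qquad
 \E R_\eps^2\le4\eps W/\sigma,\qquad
 \E D_\eps^2\le8\eps W/\sigma,
 \label{eq:ota}
\end{equation}
together with the trivial bound $\diam_d(T)^2$ for the last two quantities. (The variable $\Gamma_\eps$ defined there is almost surely equal to ours.) These inequalities are the case $\eps_0=\eps_1$ of \eqref{eq:window}, and our proof does not rely on them. A union bound over dyadic tolerances cannot turn \eqref{eq:ota} into \eqref{eq:tailR}--\eqref{eq:tailG}, because each of infinitely many scales contributes the same amount. Nor can $\eps$ in \eqref{eq:ota} be replaced by the mean of a tolerance that depends on $G$~\cite[Remark 3.5]{Ota26}. Theorem~\ref{thm:main} also lowers the trivial bound: whenever $\diam_d(T)>0$ and $\eps>0$,
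\[
 \E R_\eps^2\le\E\min\Bigl\{\diam_d(T)^2,\frac{\eps L}{\sigma\abs\xi}\Bigr\}<\diam_d(T)^2,
\]
and the same holds for $D_\eps$ with $4L$ in place of $L$.

For a fixed tolerance, Block et al.~\cite[Theorem 5]{BBDSW24} proved $\Pbb\{R_\eps>r\}\le2\eps W/(\sigma r^2)$ when $G$ has unit variances; see~\cite[Section 1.2]{Ota26} for this formulation. Without a variance condition, \eqref{eq:ota} and Markov's inequality give the constant $4$. Letting $\lambda\uparrow r^2/\eps$ in \eqref{eq:tailR}, we obtain, for every process and all $\eps,r>0$,
\begin{equation}
 \Pbb\{R_\eps\ge r\}\le\Pbb\Bigl\{\abs\xi\le\frac{\eps L}{\sigma r^2}\Bigr\}\le\frac{2\eps W}{\sigma r^2}.
 \label{eq:fixed}
\end{equation}
The first inequality is attained for every $\eps>0$ and $0<r\le L$, and $R_\eps$ never exceeds $L$. As a consequence, the constant $4$ in the near-tie and anti-concentration bounds of~\cite[Section 1.2]{Ota26} can be replaced by $2$.

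If $T\subset\{0,1\}^k$ and $G(t)=\ip Zt$ for a standard Gaussian vector $Z$, then $1/K$ is the $\ell_\infty$ stability radius of the optimum. Friedlander~\cite{Fri26} studies this radius, in particular for the assignment problem. Building on~\cite{FKPS25}, he writes $\{K\le\lambda\}$ as a union of translated normal cones and shows that zero drift is the worst case. Jensen's inequality then gives a bound of the form
\begin{equation}
 \Pbb\{K\le\lambda\}\ge\exp\Bigl(-\frac{2W}{\sigma\lambda}-\frac{2r^2}{\sigma^2\lambda^2}\Bigr),
 \label{eq:jensen}
\end{equation}
where $r$ is the radius of a sphere containing the points of $T$. Our Lemma~\ref{lem:cells} is the same change of variables, for points that need not lie on a sphere. The new step toward \eqref{eq:tailR} is Lemma~\ref{lem:segment}, which replaces Jensen's inequality by a sharp inequality that does not involve $r$. The bound \eqref{eq:jensen} remains better than \eqref{eq:tailR} when $r$ is small compared with $W$. Both follow from the exact formula in Proposition~\ref{prop:drift}.

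\subsection{Organization}
\label{sec:organization}
Section~\ref{sec:proof} contains the two arguments behind Theorem~\ref{thm:main}. Section~\ref{sec:optimality} states the optimality results, identifies the worst drift for a given process, and records what remains open. Appendix~\ref{app:main} assembles the proof of Theorem~\ref{thm:main}, and Appendices~\ref{app:optimal} and~\ref{app:drift} prove the results of Section~\ref{sec:optimality}.

\section{Proof of the main theorem}
\label{sec:proof}

The bounds \eqref{eq:tailR} and \eqref{eq:tailD} come from a finite-dimensional argument. We bound $\Pbb\{K\le\lambda\}$ below by the mass that a family of translated Gaussian densities has in common, and show that a segment minimizes this mass. The bounds \eqref{eq:tailG} and \eqref{eq:window} come from rotating the pair $(G,\widetilde G)$. After one common correction, the value at each index becomes a convex function of the angle, and only statements about convex functions on the line remain.

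Several ideas are borrowed. The decomposition into cones in Lemma~\ref{lem:segment} follows Linhart's proof that a segment has the least mean width among convex bodies of given circumradius~\cite{Lin77}, as presented in~\cite{BH20}. Rotating two Gaussian copies is a standard device~\cite{Pis86}, and it was applied to level sets in~\cite{CDD13}. The identity \eqref{eq:area} is a periodic one-dimensional counterpart of~\cite[Lemma 2.2]{Ota26}. The sliding parabolas in Lemma~\ref{lem:convex} are those of the Alexandrov--Bakelman--Pucci method, in the form used in~\cite{Sav07}.

We write $\ph$ for the density of $\xi$ and put $\tail(x)=\Pbb\{\xi>x\}$. The vector $Z$ is standard Gaussian in $\R^k$, with density $\ph_k$.

\subsection{Translated cells and the extremal segment}
\label{sec:cells}

\begin{lemma}\label{lem:cells}
Let $v_1,\ldots,v_m\in\R^k$, $c_1,\ldots,c_m\in\R$, and $a>0$. Let $E_i$ be the set of $z\in\R^k$ such that
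\[
 c_i+\ip z{v_i}-c_j-\ip z{v_j}\ge\frac a2\norm{v_i-v_j}^2\qquad\text{for all }j.
\]
Then
\[
 \Pbb\Bigl\{Z\in\bigcup_iE_i\Bigr\}\ge\int_{\R^k}\min_i\ph_k(y+av_i)\,dy,
\]
with equality if all the $c_i$ are equal.
\end{lemma}
\begin{proof}
If $v_i=v_j$ and $c_j\le c_i$ for some $i\ne j$, deleting the index $j$ changes neither side. We may therefore assume that the $v_i$ are distinct. Adding the inequalities for the pairs $(i,j)$ and $(j,i)$ shows that the sets $E_i$ are disjoint.

Let $V_i$ be the set of $y$ for which $i$ maximizes $j\mapsto c_j+\ip y{v_j}+\frac a2\norm{v_j}^2$. These sets cover $\R^k$ and overlap only in hyperplanes. The identity
\[
 \ip{v_i}{v_i-v_j}-\tfrac12\norm{v_i-v_j}^2=\tfrac12\bigl(\norm{v_i}^2-\norm{v_j}^2\bigr)
\]
shows that $E_i=V_i+av_i$. Hence the probability in question is $\sum_i\int_{V_i}\ph_k(y+av_i)\,dy$, which is at least the stated integral. If the $c_i$ are equal, then $V_i$ is exactly the set on which $i$ minimizes $j\mapsto\ph_k(y+av_j)$.
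\end{proof}

We estimate the integral along half-lines, using the next lemma.

\begin{lemma}\label{lem:ray}
Let $b,r\ge0$, let $\zeta$ have the law of $\xi$ conditioned on $\xi\ge b$, and let $H$ be an integrable random variable with $H\ge r\zeta$. Then
\[
 \e^{-r^2/2}\,\E\e^{-H}\ge2\tail\bigl(\sqrt{\pi/2}\;\E H\bigr).
\]
\end{lemma}
\begin{proof}
Let $\eta=\ph/\tail$, so that $\eta(0)=\sqrt{2/\pi}$ and $\E\zeta=\eta(b)$. Direct computation gives
\[
 \eta'(x)=\eta(x)\bigl(\eta(x)-x\bigr)=1-\Var(\xi\mid\xi\ge x).
\]
Since $\eta(x)>x$, we have $0<\eta'<1$. Thus $\eta$ is increasing and $(\log\eta)'(x)=\eta(x)-x$ is decreasing. It follows that
\begin{equation}
 \frac{\eta(b+x)}{\eta(b)}\le\frac{\eta(x)}{\eta(0)},\qquad x\ge0.
 \label{eq:hazard}
\end{equation}
The function $\psi(x)=-\log(2\tail(x))=\int_0^x\eta$ is convex and vanishes at $0$.

Put $Y=H-r\zeta\ge0$ and $M=\E\e^{-r\zeta}=\e^{r^2/2}\tail(b+r)/\tail(b)$. The probability density $\e^{-r\zeta}/M$ satisfies
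\[
 \frac{\e^{-r\zeta}}M\le\frac{\e^{-rb}}M=\frac{\eta(b+r)}{\eta(b)}\le\frac{\eta(r)}{\eta(0)}.
\]
Jensen's inequality under this density gives $\E\e^{-H}\ge M\exp(-\eta(r)\E Y/\eta(0))$. With $c=\eta(b)/\eta(0)\ge1$, we obtain
\begin{align*}
 -\log\bigl(\e^{-r^2/2}\E\e^{-H}\bigr)
 &\le\int_0^r\eta(b+x)\,dx+\eta(r)\frac{\E Y}{\eta(0)}
 \le c\,\psi(r)+\eta(r)\frac{\E Y}{\eta(0)}\\
 &\le\psi(cr)+\psi'(cr)\frac{\E Y}{\eta(0)}
 \le\psi\Bigl(cr+\frac{\E Y}{\eta(0)}\Bigr).
\end{align*}
The second inequality is \eqref{eq:hazard}, and the last two use the convexity of $\psi$. The final argument of $\psi$ equals $(r\E\zeta+\E Y)/\eta(0)=\sqrt{\pi/2}\,\E H$.
\end{proof}

\begin{lemma}\label{lem:segment}
For all $v_1,\ldots,v_m\in\R^k$,
\begin{equation}
 \int_{\R^k}\min_i\ph_k(y+v_i)\,dy\ge2\tail\Bigl(\sqrt{\pi/2}\;\E\max_i\ip Z{v_i}\Bigr).
 \label{eq:segment}
\end{equation}
\end{lemma}
\begin{proof}
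Neither side changes under a common translation of the $v_i$. We may thus assume that the smallest ball containing them is centered at the origin. Let $r$ be its radius. The case $r=0$ is trivial, so let $r>0$. With $H=\max_i\ip Z{v_i}$, the left-hand side of \eqref{eq:segment} is
\[
 \E\exp\Bigl(-\max_i\bigl(\ip Z{v_i}+\tfrac12\norm{v_i}^2\bigr)\Bigr)\ge\e^{-r^2/2}\E\e^{-H}.
\]

Let $ru_1,\ldots,ru_n$ be the distinct points $v_i$ of norm $r$. We have
\begin{equation}
 \max_j\ip z{u_j}\ge0\qquad\text{for all }z\in\R^k,
 \label{eq:contact}
\end{equation}
since otherwise a small displacement of the center in the direction $-z$ would give a smaller enclosing ball. In particular $n\ge2$. Let $N_j$ be the cone of points $z$ at which $j$ attains the maximum in \eqref{eq:contact}. For $y\perp u_j$, the point $y+xu_j$ belongs to $N_j$ if and only if
\[
 x\ge b_j(y):=\max_{l\ne j}\frac{\ip y{u_l}}{1-\ip{u_j}{u_l}}.
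\]
Applying \eqref{eq:contact} to $z=y+b_j(y)u_j\in N_j$ gives $b_j(y)\ge0$.

Almost surely $Z$ lies in exactly one cone $N_J$. Put $\zeta=\ip Z{u_J}$ and $Z'=Z-\zeta u_J$. Given $(J,Z')$, the variable $\zeta$ is standard normal conditioned on $\zeta\ge b_J(Z')$, and $H\ge r\zeta\ge0$. We apply Lemma~\ref{lem:ray} conditionally, and then Jensen's inequality for $\tail$, which is convex on $[0,\infty)$:
\[
 \e^{-r^2/2}\E\e^{-H}\ge2\,\E\,\tail\bigl(\sqrt{\pi/2}\;\E[H\mid J,Z']\bigr)\ge2\tail\bigl(\sqrt{\pi/2}\;\E H\bigr).\qedhere
\]
\end{proof}

Equality holds in \eqref{eq:segment} for two points. By \eqref{eq:contact}, the left-hand side is at most $\e^{-r^2/2}$. Dilating the points by a factor that tends to infinity therefore recovers Linhart's inequality $2r\le\sqrt{2\pi}\,\E\max_i\ip Z{v_i}$.

\subsection{Reduction to a convex function of one variable}
\label{sec:rotation}

Let $\Psi:\R\to\R$ be convex. At a point $\theta$ where $\Psi$ is differentiable, and for $\eps>0$, define
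\[
 \beta_\theta(y)=\Psi(\theta+y)-\Psi(\theta)-y\Psi'(\theta),\qquad
 h_\eps^\pm(\theta)=\inf_{y>0}\frac{\eps+\beta_\theta(\pm y)}{y}.
\]
The remaining points form a countable set, which plays no role in the integrals below.

\begin{lemma}\label{lem:convex}
Let $w\ge0$, and suppose that $\Psi(\theta)-w\theta^2/2$ is the sum of a linear function and a $2\pi$-periodic function. Then, for $0<\eps_0\le\eps_1$ and $\lambda>0$,
\begin{gather}
 \frac1{2\pi}\int_0^{2\pi}\sup_{\eps_0\le\eps\le\eps_1}\frac{h_\eps^+(\theta)^2}{\eps}\,d\theta
 \le\Bigl(2+\log\frac{\eps_1}{\eps_0}\Bigr)w,\label{eq:strong}\\
 \frac1{2\pi}\Bigl|\Bigl\{\theta\in[0,2\pi]:\sup_{\eps>0}\frac{\max\{h_\eps^+(\theta),h_\eps^-(\theta)\}^2}{\eps}>\lambda\Bigr\}\Bigr|
 \le\frac{2w}\lambda,\label{eq:weak}
\end{gather}
where $\abs{\,\cdot\,}$ denotes Lebesgue measure.
\end{lemma}
\begin{proof}
If $w=0$, then $\Psi$ is affine and $h_\eps^\pm=0$. Assume that $w>0$, and note that $\Psi'(\theta+2\pi)=\Psi'(\theta)+2\pi w$.

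\emph{Step 1 (One tolerance).} We show that
\begin{equation}
 \frac1{2\pi}\int_0^{2\pi}h_\eps^+(\theta)^2\,d\theta=2\eps w.
 \label{eq:area}
\end{equation}
For $q\in\R$, put $\gamma_q(\theta)=\Psi(\theta)-q\theta-\min_\alpha(\Psi(\alpha)-q\alpha)$. This function is convex, has minimum $0$, and tends to infinity at $\pm\infty$. Since $\gamma_q(\theta)=\sup_y\{(q-\Psi'(\theta))y-\beta_\theta(y)\}$, for $q>\Psi'(\theta)$ we have $\gamma_q(\theta)\le\eps$ if and only if $q-\Psi'(\theta)\le h_\eps^+(\theta)$. Consider
\[
 \Lambda(\theta,q)=(q-\Psi'(\theta))_+\1_{\{\gamma_q(\theta)\le\eps\}}
 =(-\gamma_q'(\theta))_+\1_{\{\gamma_q(\theta)\le\eps\}}.
\]
The first expression gives $\int_\R\Lambda\,dq=h_\eps^+(\theta)^2/2$, and the second gives $\int_\R\Lambda\,d\theta=\eps$.

The functions $\gamma_{q+2\pi w}(\,\cdot+2\pi)$ and $\gamma_q$ have the same derivative and the same minimum, so they coincide. Hence $\Lambda$ is invariant under translation by $(2\pi,2\pi w)$. The strips $[0,2\pi)\times\R$ and $\R\times[0,2\pi w)$ are both fundamental domains for this translation. The integral of $\Lambda$ over the first therefore equals its integral over the second, which is $2\pi w\eps$. This proves \eqref{eq:area}.

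\emph{Step 2 (A window of tolerances).} Since $\beta_\theta\ge0$, the definition of $h^+$ gives $h_s^+\ge\min\{1,s/\eps\}\,h_\eps^+$ for all $s,\eps>0$. Let
\[
 \mu(ds)=\frac{\delta_{\eps_0}(ds)}{2\eps_0}+\1_{[\eps_0,\eps_1]}(s)\frac{ds}{2s^2}+\frac{\delta_{\eps_1}(ds)}{2\eps_1}.
\]
For $\eps_0\le\eps\le\eps_1$, we have
\[
 \int\min\{1,s/\eps\}^2\,\mu(ds)
 =\frac{\eps_0}{2\eps^2}+\frac{\eps-\eps_0}{2\eps^2}+\frac12\Bigl(\frac1\eps-\frac1{\eps_1}\Bigr)+\frac1{2\eps_1}=\frac1\eps.
\]
The supremum in \eqref{eq:strong} is thus at most $\int h_s^+(\theta)^2\,\mu(ds)$. Now \eqref{eq:strong} follows from \eqref{eq:area} and $\int2s\,\mu(ds)=2+\log(\eps_1/\eps_0)$.

\emph{Step 3 (All tolerances).} Put $a=2/\lambda$. We may assume that $aw<1$. Let
\begin{equation}
 E=\bigl\{\theta:\Psi'(\theta)\text{ exists and }\beta_\theta(y)\le y^2/(2a)\text{ for all }y\in\R\bigr\}.
 \label{eq:goodset}
\end{equation}
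This is a $2\pi$-periodic Borel set. On $E$ we have $h_\eps^\pm\le\inf_{y>0}(\eps/y+y/(2a))=\sqrt{\lambda\eps}$ for every $\eps>0$. It therefore suffices to show that $E$ has measure at least $2\pi(1-aw)$ in a period.

Put $\chi(\theta)=\theta-a\Psi'(\theta)$. If $\theta$ and $\theta+y$ lie in $E$ and $y>0$, then
\[
 0\le y\bigl(\Psi'(\theta+y)-\Psi'(\theta)\bigr)=\beta_\theta(y)+\beta_{\theta+y}(-y)\le y^2/a,
\]
and hence
\begin{equation}
 0\le\chi(\theta+y)-\chi(\theta)\le y.
 \label{eq:monotone}
\end{equation}
Next, $\chi$ maps $E$ onto $\R$. Indeed, for $c\in\R$, the function $(\theta-c)^2/(2a)-\Psi(\theta)$ attains a minimum, because $aw<1$. At a minimizer $\theta$,
\[
 \Psi(\theta+y)\le\Psi(\theta)+y(\theta-c)/a+y^2/(2a)\qquad\text{for all }y.
\]
By convexity, $\Psi'(\theta)$ exists and equals $(\theta-c)/a$. Thus $\theta\in E$ and $\chi(\theta)=c$.

Fix $\theta_0\in E$. By monotonicity and surjectivity, the image of $E\cap[\theta_0,\theta_0+2\pi]$ under $\chi$ contains the interval from $\chi(\theta_0)$ to $\chi(\theta_0+2\pi)$, whose length is $2\pi(1-aw)$. By \eqref{eq:monotone}, $\chi$ does not increase the measure of subsets of $E$. This proves \eqref{eq:weak}.
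\end{proof}

The next statement is deterministic, and needs no reduction to finite index sets.

\begin{proposition}\label{prop:rotation}
Let $f,g,\tilde g\in C(T)$, and put
\[
 g_\theta=g\cos\theta+\tilde g\sin\theta,\qquad
 \dot g_\theta=-g\sin\theta+\tilde g\cos\theta,\qquad
 w=\frac1{2\pi}\int_0^{2\pi}\max_Tg_\theta\,d\theta.
\]
There is a convex function $\Psi$ that satisfies the hypothesis of Lemma~\ref{lem:convex} with this $w$ and has the following property. If $\Psi'(\theta)$ exists, $p$ maximizes $f+g_\theta$, and the value of $f+g_\theta$ at $t$ is within $\eps>0$ of its maximum, then
\[
 -h_\eps^-(\theta)\le\dot g_\theta(t)-\dot g_\theta(p)\le h_\eps^+(\theta).
\]
\end{proposition}
\begin{proof}
The function $M(\theta)=\max_Tg_\theta$ is continuous and $2\pi$-periodic, and $w\ge0$ because $M(\theta)+M(\theta+\pi)\ge0$. Define
\[
 I(\theta)=\int_0^\theta(\theta-\alpha)M(\alpha)\,d\alpha,\qquad
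 x_t(\theta)=f(t)+g_\theta(t)+I(\theta),\qquad
 \Psi=\max_{t\in T}x_t.
\]
We have $x_t''(\theta)=M(\theta)-g_\theta(t)\ge0$, so each $x_t$ is convex, and so is $\Psi$. The difference $\Psi-I$ is periodic, and $I''-w$ is periodic with mean zero. Hence $\Psi(\theta)-w\theta^2/2$ is linear plus periodic.

The function $x_p$ touches $\Psi$ from below at $\theta$, so $x_p'(\theta)=\Psi'(\theta)$. For $y>0$, the convexity of $x_t$ gives
\[
 \Psi(\theta\pm y)\ge x_t(\theta\pm y)\ge\Psi(\theta)-\eps\pm y\,x_t'(\theta),
\]
that is, $\pm y\,(x_t'(\theta)-x_p'(\theta))\le\eps+\beta_\theta(\pm y)$. Since $x_t'(\theta)-x_p'(\theta)=\dot g_\theta(t)-\dot g_\theta(p)$, dividing by $y$ and taking the infimum completes the proof.
\end{proof}

\section{Optimality and dependence on the drift}
\label{sec:optimality}

We consider optimality in two senses: first over all problems with a given expected supremum, and then over all drifts for a given process.

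\subsection{Optimality of the bounds}

\begin{proposition}\label{prop:optimal}
Fix $\sigma>0$. In \textup{(i)} and \textup{(ii)}, also fix $W>0$ and let $(T,G,f)$ range over all triples with $\E\sup_TG=W$.
\begin{enumerate}
\item[(i)] For every $\lambda>0$, the supremum of the left-hand side in each of \eqref{eq:tailR}, \eqref{eq:tailD}, and \eqref{eq:tailG} equals the first bound stated there.
\item[(ii)] For every $\eps>0$, the maximum of $\Pbb\{R_\eps\ge r\}$ equals $\Pbb\{\abs\xi\le\eps L/(\sigma r^2)\}$ if $0<r\le L$, and equals $0$ if $r>L$.
\item[(iii)] For no window $[\eps_0,\eps_1]$ can the constants $\ell$ and $2\ell$ in \eqref{eq:window} be decreased.
\end{enumerate}
\end{proposition}

The extremal examples are subsets of a segment, with zero or quadratic drift, except for \eqref{eq:tailG}, where we use discrete cubes of growing dimension. By (iii), the logarithm in \eqref{eq:window} is necessary, and the tail bounds of Theorem~\ref{thm:main} cannot be upgraded to bounds on the mean of the supremum over all $\eps$.

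\subsection{Dependence on the drift}

For $a\ge0$, put
\begin{equation}
 \tau(a)=\E\exp\Bigl(-\max_{t\in T}\Bigl(aG(t)+\frac{a^2}2\Var G(t)\Bigr)\Bigr).
 \label{eq:tau}
\end{equation}
For finite $T$, this is the integral in Lemma~\ref{lem:cells}, known as the Doeblin coefficient of the family of translated Gaussian laws. It is a counterpart, with a minimum of densities in place of a maximum, of the Wills functional of a Gaussian process~\cite{Vit96}.

\begin{proposition}\label{prop:drift}
For every process $G$ as in Theorem~\ref{thm:main} and all $\sigma,\lambda>0$,
\[
 \sup_{f\in C(T)}\Pbb\{K>\lambda\}=1-\tau\Bigl(\frac2{\sigma\lambda}\Bigr).
\]
If $T$ is finite, the supremum is attained at $f=0$. Moreover, $2\tail(aL/2)\le\tau(a)\le\e^{-aW}$ for all $a\ge0$, and therefore
\[
 1-\exp\Bigl(-\frac{2W}{\sigma\lambda}\Bigr)\le\sup_{f\in C(T)}\Pbb\{K>\lambda\}\le\Pbb\Bigl\{\abs\xi\le\frac L{\sigma\lambda}\Bigr\}.
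\]
\end{proposition}

Both sides of the last display are asymptotic to $2W/(\sigma\lambda)$ as $\lambda\to\infty$. Thus no bound that is uniform in the drift can improve on \eqref{eq:tailR} to first order, for any process. This includes the Euclidean balls, on which the bound for $R_\eps$ in \eqref{eq:ota} loses a dimensional factor at zero drift~\cite[Remark 3.2]{Ota26}. Jensen's inequality in \eqref{eq:tau} extends \eqref{eq:jensen} to all processes, with $r^2=\max_T\Var G$.

\begin{example}\label{ex:exact}
Let $G$ be standard Brownian motion on $[0,1]$, and let $\sigma=1$. For $a>0$, the maximum $M$ in \eqref{eq:tau} is that of a Brownian motion with linear drift, so
\[
 \Pbb\{M>x\}=\tail(x/a-a/2)+\e^x\,\tail(x/a+a/2),\qquad x\ge0.
\]
We integrate this against $\e^{-x}\,dx$ to obtain $1-\tau(a)$, and set $a=2\delta$. The infimum over all drifts of the probability in Example~\ref{ex:brownian} is then
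\[
 \tau(2\delta)=2(1+\delta^2)\tail(\delta)-2\delta\ph(\delta).
\]
\end{example}

\begin{remark}\label{rem:open}
Two questions are not settled here. First, the constant $4\ell$ in \eqref{eq:window} is optimal when $\eps_0=\eps_1$, by~\cite[Proposition 3.1]{Ota26}, but we do not know whether it is optimal for longer windows. Second, Proposition~\ref{prop:optimal} determines each tail probability of $R_\eps$ separately, and the extremal example depends on $r$. It does not determine the supremum of $\E R_\eps^2$ for given $\eps$, $\sigma$, and $W$ beyond the leading term $4\eps W/\sigma$ as $\eps\downarrow0$. A natural candidate is the value $\E\min\{L,\eps/(\sigma\abs\xi)\}^2$ of the segment with zero drift, but we have not proved this.
\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Replacing $f$, $\eps$, and $\lambda$ by $f/\sigma$, $\eps/\sigma$, and $\sigma\lambda$ reduces every assertion to the case $\sigma=1$. We assume $\sigma=1$ in all the appendices, and write $a=2/\lambda$.

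\emph{Step 1 (Measurability).} Gaussian variables that converge almost surely converge in $L^2$, so $d$ and $t\mapsto\Var G(t)$ are continuous. Under uniform convergence of paths, limits of $\eps$-near-maximizers are $\eps$-near-maximizers. By compactness, $R_\eps$, $D_\eps$, $\Gamma_\eps$, and $\overline\Gamma_\eps$ are therefore upper semicontinuous functions of $(G,\widetilde G)$, as in~\cite[Appendix C]{Ota26}. They are nondecreasing in $\eps$, so the suprema in the theorem can be restricted to rational $\eps$ and the point $\eps_1$. These suprema are thus Borel functions of $(G,\widetilde G)$.

\emph{Step 2 (Finite subsets).} For $S$ finite or equal to $T$, let $Q(S,f)$ be the event that some $p\in S$ satisfies
\begin{equation}
 X(p)-X(t)\ge d(t,p)^2/\lambda\qquad\text{for all }t\in S.
 \label{eq:witness}
\end{equation}
We have $Q(T,f)=\{K\le\lambda\}$. Indeed, if \eqref{eq:witness} holds with $S=T$, then $p\in A_0$ and every point of $A_0$ is at $d$-distance zero from $p$. This gives $R_\eps^2\le\lambda\eps$ for all $\eps$. Conversely, if $K\le\lambda$, then any $p\in A_0$ satisfies \eqref{eq:witness}, as we see by letting $\eps\downarrow X(p)-X(t)$.

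Let $S=\{t_1,\ldots,t_m\}$. Choose vectors $v_i$ such that $(G(t_i))_i$ has the law of $(\ip Z{v_i})_i$; then $d(t_i,t_j)=\norm{v_i-v_j}$. Define $\tau_S$ and $W_S$ as $\tau$ and $W$, with $S$ in place of $T$. Expanding the Gaussian density gives
\begin{equation}
 \tau_S(a)=\int\min_i\ph_k(y+av_i)\,dy.
 \label{eq:tauS}
\end{equation}
We apply Lemma~\ref{lem:cells} with $c_i=f(t_i)$, and Lemma~\ref{lem:segment} to the vectors $av_i$. Since $W_S\le W$, we obtain
\begin{equation}
 \Pbb(Q(S,f))\ge\Pbb(Q(S,0))=\tau_S(a)\ge2\tail\bigl(\sqrt{\pi/2}\,aW_S\bigr)\ge2\tail(aL/2).
 \label{eq:finite}
\end{equation}

\emph{Step 3 (Radius and diameter).} Let $S_1\subset S_2\subset\cdots$ be nonempty finite sets with dense union. By dominated convergence, $\tau_{S_n}(a)\downarrow\tau(a)$ and $W_{S_n}\uparrow W$. Suppose that $Q(S_n,f)$ occurs for infinitely many $n$, with points $p_n$ in \eqref{eq:witness}. By the continuity of $X$ and $d$, a subsequential limit $p$ of the $p_n$ satisfies \eqref{eq:witness} for all $t\in\bigcup_nS_n$, and hence for all $t\in T$. Fatou's lemma and \eqref{eq:finite} give
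\begin{equation}
 \Pbb\{K\le\lambda\}\ge\limsup_n\Pbb(Q(S_n,f))\ge\tau(a)\ge2\tail(aL/2)=\Pbb\{\abs\xi>L/\lambda\}.
 \label{eq:lower}
\end{equation}
Together with $\Pbb\{\abs\xi\le x\}\le\sqrt{2/\pi}\,x$, this proves \eqref{eq:tailR}. Since $D_\eps\le2R_\eps$, it also proves \eqref{eq:tailD}.

\emph{Step 4 (Increments).} For every $\theta$, the pair $(G_\theta,\dot G_\theta)$ formed from $(G,\widetilde G)$ as in Proposition~\ref{prop:rotation} has the law of $(G,\widetilde G)$. By Fubini's theorem, the random variable $w$ of that proposition has mean $W$, and every nonnegative Borel functional $Y$ satisfies
\[
 \E Y(G,\widetilde G)=\E\,\frac1{2\pi}\int_0^{2\pi}Y(G_\theta,\dot G_\theta)\,d\theta.
\]
Fix the paths. By Proposition~\ref{prop:rotation}, for almost every $\theta$ and all $\eps>0$, the values of $\Gamma_\eps$ and $\overline\Gamma_\eps$ at $(G_\theta,\dot G_\theta)$ are at most $h_\eps^+(\theta)$ and $\max\{h_\eps^+(\theta),h_\eps^-(\theta)\}$, respectively. Taking for $Y$ the indicator of the event in \eqref{eq:tailG}, and using \eqref{eq:weak}, we obtain \eqref{eq:tailG}. Taking $Y=\sup_{\eps_0\le\eps\le\eps_1}\Gamma_\eps^2/\eps$, and using \eqref{eq:strong}, we obtain the first inequality in \eqref{eq:window}.

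\emph{Step 5 (The remaining moments).} This step follows~\cite[Lemma 2.1]{Ota26}. Fix $G$, and write $\widetilde\E$ for expectation over $\widetilde G$. For $s,t\in A_\eps$ and $p\in A_0$,
\[
 d(t,p)^2=2\,\widetilde\E\bigl(\widetilde G(t)-\widetilde G(p)\bigr)_+^2\le2\,\widetilde\E\,\Gamma_\eps^2,\qquad
 \abs{\widetilde G(s)-\widetilde G(t)}\le\Gamma_\eps(\widetilde G)+\Gamma_\eps(-\widetilde G).
\]
Since $-\widetilde G$ has the law of $\widetilde G$, it follows that $R_\eps^2\le2\,\widetilde\E\,\Gamma_\eps^2$ and $D_\eps^2\le4\,\widetilde\E\,\Gamma_\eps^2$ for every $\eps$. We divide by $\eps$, move the supremum over the window inside $\widetilde\E$, and integrate over $G$. This gives the other two inequalities in \eqref{eq:window}.\qed

\section{Proof of the optimality of the bounds}
\label{app:optimal}

We prove Proposition~\ref{prop:optimal}. In Steps 1--3, $T$ is a compact subset of $\R$ with $\max T-\min T=L$, and $G(t)=\xi t$. Then $d(s,t)=\abs{s-t}$ and $\E\sup_TG=L\ph(0)=W$.

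\emph{Step 1 (Radius and diameter).} For $T=\{0,L\}$ and $f=0$, we have $K=L/\abs\xi$. This gives equality in the first inequality of \eqref{eq:tailR}.

For $T=[-L/2,L/2]$ and $f(t)=-ct^2$ with $c>0$, we have
\begin{equation}
 X(t)=cx^2-c(t-x)^2,\qquad x=\xi/(2c).
 \label{eq:parabola}
\end{equation}
If $\abs\xi<cL$, then $x$ is an interior point of $T$, and $D_\eps^2=4\eps/c$ for all small $\eps$. For $c<4/\lambda$, the left-hand side of \eqref{eq:tailD} is thus at least $\Pbb\{\abs\xi<cL\}$. Now let $c\uparrow4/\lambda$.

\emph{Step 2 (A fixed tolerance).} For any process, $W\ge\E\max\{G(s),G(t)\}=d(s,t)/\sqrt{2\pi}$, so $R_\eps\le L$. Let $0<r\le L$, and take
\[
 T=\{t:r-L/2\le\abs t\le L/2\},\qquad f(t)=-ct^2,\qquad c=\eps/r^2.
\]
Then \eqref{eq:parabola} holds, and $\abs\xi\le\eps L/r^2$ is equivalent to $\abs x\le L/2$. We claim that $R_\eps\ge r$ on this event. By symmetry, let $0\le x\le L/2$. The point $p=\max\{x,r-L/2\}$ is a nearest point of $T$ to $x$, so $p\in A_0$. The point $t=p-r$ satisfies $-L/2\le t\le L/2-r$, so $t\in T$. We also have $t\le x\le p$. Hence $X(p)-X(t)\le c(t-x)^2\le cr^2=\eps$, which proves the claim. With \eqref{eq:fixed}, this proves (ii).

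\emph{Step 3 (Windows).} For $T=[0,L]$ and $f=0$, we have $R_\eps=\min\{L,\eps/\abs\xi\}$. Also $\Gamma_\eps=R_\eps\,\xi'_+$, where $\xi'$ is standard normal, independent of $\xi$, and the same for all $\eps$. The first expectation in \eqref{eq:window} is therefore half the second. Moreover,
\[
 \sup_{\eps_0\le\eps\le\eps_1}\frac{R_\eps^2}\eps=L^2s(L\abs\xi),\qquad
 s(y)=\min\Bigl\{\frac1{\eps_0},\frac1y,\frac{\eps_1}{y^2}\Bigr\}.
\]
By monotone convergence, as $L\to\infty$,
\[
 \frac{L^2\,\E s(L\abs\xi)}{W}=\frac2{\ph(0)}\int_0^\infty s(y)\ph(y/L)\,dy\longrightarrow2\int_0^\infty s(y)\,dy=2\ell.
\]
This proves (iii).

\emph{Step 4 (Increments).} It remains to treat \eqref{eq:tailG}. We use $f=0$. Multiplying $G$ by a positive constant then multiplies both $W$ and the supremum in \eqref{eq:tailG} by that constant, so we may take $W=\ph(0)$. Let $T=\{0,1\}^k$, $G(t)=\ip Zt/k$, and $\widetilde G(t)=\ip{\widetilde Z}t/k$. Every point of $T$ is obtained from the maximizer by flipping a set $S$ of coordinates, and hence
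\[
 \sup_{\eps>0}\frac{\overline\Gamma_\eps^{\,2}}\eps=\max_{S\ne\emptyset}\frac{(\sum_{i\in S}U_i)^2}{\sum_{i\in S}k\abs{Z_i}},\qquad
 U_i=-\operatorname{sign}(Z_i)\widetilde Z_i.
\]
The pairs $(k\abs{Z_i},U_i)$ are independent and identically distributed. As $k\to\infty$, the point process that they form converges in law, for the vague topology, to a Poisson process $\Pi$ on $(0,\infty)\times\R$ with intensity $2\ph(0)\ph(u)\,dy\,du$; see~\cite[Proposition 3.21]{Res87}. Let $\mathcal B$ be the set of configurations that contain finitely many distinct points $(y_i,u_i)$ with $(\sum u_i)^2>\lambda\sum y_i$. This set is open. By the portmanteau theorem, it suffices to prove that $\Pbb\{\Pi\in\mathcal B\}\ge\min\{1,aW\}$.

Under the map $(y,u)\mapsto(x,m)=(y/u,\abs u)$, the process $\Pi$ becomes a Poisson process on $\R\times(0,\infty)$ with intensity $2\ph(0)\,m\ph(m)\,dx\,dm$. The random measure $\nu=\sum m\,\delta_x$ is stationary, has finitely many atoms in each bounded interval, and has mean mass $\ph(0)=W$ per unit length. Let $\Psi$ be a convex function with $\Psi''=\nu$, and define $E$ by \eqref{eq:goodset}. The set $E$ depends only on $\nu$, so it is stationary.

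Almost surely $\Psi'(0)$ exists. If $0\notin E$, then $\beta_0(z)>\lambda z^2/4$ for some $z\ne0$. Summing over the atoms between $0$ and $z$, we have $\beta_0(z)=\abs z\sum m-\sum m\abs x$. Therefore
\[
 \sum m\abs x<\abs z\sum m-\frac{\lambda z^2}4\le\frac1\lambda\Bigl(\sum m\Bigr)^2.
\]
For the corresponding points of $\Pi$, we have $y=m\abs x$, and all the $u$ have the same sign. Thus $0\notin E$ implies $\Pi\in\mathcal B$.

Finally, we bound $\Pbb\{0\in E\}$. The inequality \eqref{eq:monotone} did not use periodicity, so $\chi(\theta)=\theta-a\Psi'(\theta)$ is nondecreasing on $E$. It acts as a translation between consecutive atoms, so it preserves the measure of $E\cap[0,n]$. Hence
\[
 \abs{E\cap[0,n]}\le\sup_{0\le\theta\le\theta'\le n}\bigl\{\theta'-\theta-a\,\nu((\theta,\theta'])\bigr\}=n(1-aW)_++o(n)
\]
almost surely, by the strong law of large numbers. Stationarity gives $\Pbb\{0\in E\}=\E\abs{E\cap[0,n]}/n$ for every $n$. By Fatou's lemma, this is at most $(1-aW)_+$, which completes the proof of (i).\qed

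\section{Proof of the worst-case formula}
\label{app:drift}

We prove Proposition~\ref{prop:drift}, in the notation of Appendix~\ref{app:main}.

\emph{Step 1 (The supremum over drifts).} By \eqref{eq:lower}, we have $\Pbb\{K\le\lambda\}\ge\tau(a)\ge2\tail(aL/2)$ for every drift. By \eqref{eq:finite}, the first inequality is an equality if $T$ is finite and $f=0$.

In general, fix a nonempty finite set $S\subset T$ and put $f_N(t)=-N\dist_\rho(t,S)$. Suppose that $Q(T,f_N)$ occurs for infinitely many $N$, with points $p_N$ in \eqref{eq:witness}. Then
\[
 G(p_N)-G(s)\ge N\dist_\rho(p_N,S)+d(s,p_N)^2/\lambda\qquad\text{for all }s\in S.
\]
The left-hand side is bounded, so a subsequence of the $p_N$ converges to a point $p\in S$. In the limit, $G(p)-G(s)\ge d(s,p)^2/\lambda$ for all $s\in S$, so $Q(S,0)$ occurs. Fatou's lemma and \eqref{eq:finite} give $\limsup_N\Pbb(Q(T,f_N))\le\tau_S(a)$. Taking $S=S_n$ and letting $n\to\infty$, we conclude that $\inf_f\Pbb\{K\le\lambda\}=\tau(a)$.

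\emph{Step 2 (The upper bound for $\tau$).} For finite $S$, the integrand in \eqref{eq:tauS} is log-concave jointly in $(y,a)$. Marginals of log-concave functions are log-concave~\cite{Pre73}, so $\log\tau_S$ is concave. We have $\tau_S(0)=1$, and dominated convergence in \eqref{eq:tau} shows that the right derivative of $\tau_S$ at $0$ is $-W_S$. Hence $\tau(a)\le\tau_S(a)\le\e^{-aW_S}$. Taking $S=S_n$ and letting $n\to\infty$ completes the proof.\qed

\end{document}
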